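\documentclass[twoside]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
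\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\mh}{\mathsf{h}}

\begin{document}

\title{Rigidity in the Asymptotic Hodge Theory of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $M$ be a smooth projective variety of complex dimension $m$, and let $\Vect(M)$ be the set of isomorphism classes of smooth complex vector bundles on $M$. Write
\[S_H^aH^d:=\oplus_{j\geq a}H^{j,d-j}(M)\]
for the Hodge filtration. Charbonneau and Stern \cite{CS} introduced several filtrations of $\Vect(M)$ which begin with the holomorphic bundles, and asked whether the Chern character carries them into $S_H^\cdot$. In this paper we answer the question, in every degree, for the filtration which is independent of the polarization. For the filtration attached to a single polarization we obtain a weaker inclusion, also in every degree, and we give counterexamples for its quantized versions.

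We first recall the definitions. A \emph{polarization} $(L,h)$ consists of an ample line bundle and an \emph{admissible} metric, that is, one for which $\omega=iF^L$ is a K\"ahler form. Let $E$ be a Hermitian bundle with a connection $A$; connections on $E$ are always unitary. On $E\otimes L^k$ valued $(0,\ast)$-forms we have the Dirac operator
\[D_{A(k)}=\sqrt2(\db_{A(k)}+\db_{A(k)}^*),\]
where the adjoint is formed using $h$ and $\omega$. Let $\Pi$ be the orthogonal projection onto its kernel, and $P_j$ the projection onto $(0,j)$-forms. For $k$ large the kernel consists of even forms. By \cite[(1.3)]{CS} (see also \cite{PZ}), there are constants $c_{j,m}>0$ such that
\begin{equation}\label{trace}
\Tr P_{2j}\Pi=c_{j,m}\|(F_A^{0,2})^j\|_{L^2}^2\,k^{m-2j}+O(k^{m-2j-1}).
\end{equation}

\begin{definition}[\cite{CS}]
The connection $A$ is \emph{$S^q_{V,L,h}$-compatible} if $P_{2j}\Pi=0$ for all $j>q$ and all large $k$. For $l\geq1$, it is \emph{$S^q_{V,l,L,h}$-compatible} if $\Tr P_{2q+2}\Pi=O(k^{m-2q-2-l})$. The set $S^q_V\Vect(M)$ consists of the bundles having a connection which is $S^q_{V,L,h}$-compatible for \emph{some} polarization. The set $IS^q_V\Vect(M)$ consists of those having one connection which is $S^q_{V,L,h}$-compatible for \emph{every} polarization. The \emph{quantized} filtrations $S^q_{V,l}\supset S^q_V$ and $IS^q_{V,l}\supset IS^q_V$ are defined in the same way from $S^q_{V,l,L,h}$-compatibility.
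\end{definition}

By (\ref{trace}), $S^q_{V,1,L,h}$-compatibility is equivalent to $(F_A^{0,2})^{q+1}=0$.

\begin{conjecture}[\cite{CS}]\label{conj}
For all $p$ and $q$,
\[\ch_p(S_V^q\Vect(M))\subset(S_H^{p-q}\cap\bar S_H^{p-q})H^{2p}(M,\IQ).\]
\end{conjecture}

For bundles of arbitrary rank, the two main theorems of \cite{CS} establish this inclusion for $IS^1_V$ when $p<7$, and for $S^q_V$ when $p<q+3$. We remove both numerical restrictions from the first of these.

\begin{theorem}\label{thmA}
For all $p$ and $q$,
\[\ch_p(IS_V^q\Vect(M))\subset(S_H^{p-q}\cap\bar S_H^{p-q})H^{2p}(M,\IQ).\]
If $m\geq 2q+2$, these classes are in fact of pure type $(p,p)$.
\end{theorem}

For $m\leq2q+1$ the right side is all of $H^{2p}(M,\IQ)$. For $m\geq 2q+2$ the theorem follows from a rigidity statement, proved in Section \ref{sec:var}. Set
\[N(q):=(3q+1)\binom{2q+2}{q+1}.\]

\begin{theorem}\label{rigid}
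Let $m\geq2q+2$, let $L$ be ample, and let $A$ be a connection with $F_A^{0,2}\not\equiv0$. Then the metrics $h$ for which $A$ is $S^q_{V,N(q),L,h}$-compatible form a nowhere dense subset of the admissible metrics on $L$, in the $C^\infty$ topology.
\end{theorem}

A connection with $F_A^{0,2}=0$ defines a holomorphic structure, and by Serre vanishing it is $S^0_{V,L,h}$-compatible for every polarization. Hence the filtration $IS_V^\cdot$ is determined completely.

\begin{corollary}\label{stable}
For every $l\geq N(q)$,
\[IS^q_{V,l}\Vect(M)=IS^q_V\Vect(M)=
\begin{cases}\{E: E\text{ admits a holomorphic structure}\},& m\geq2q+2,\\ \Vect(M),& m\leq2q+1.\end{cases}\]
\end{corollary}

Theorem \ref{thmA} is an immediate consequence. The corollary also answers the stabilization question of \cite{CS} for the filtrations $IS^q_{V,l}$, with a threshold independent of $M$ and of the rank. We have not tried to optimize $N(q)$.

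We next extend the second theorem of \cite{CS} to all degrees. (See Section \ref{sec:chern}.) Set
\[\nu(p,q):=\Bigl\lfloor\frac{p}{q+2}\Bigr\rfloor+\Bigl\lfloor\frac{p+1}{q+2}\Bigr\rfloor.\]

\begin{theorem}\label{thmB}
For all $p$ and $q$,
\[\ch_p(S_V^q\Vect(M))\subset\ch_p(S_{V,1}^q\Vect(M))\subset(S_H^{\nu(p,q)}\cap\bar S_H^{\nu(p,q)})H^{2p}(M,\IQ).\]
\end{theorem}

For $p<q+3$ we have $\nu(p,q)=\max(0,p-q)$, which recovers the earlier result. For $q=1$ we have $\nu(p,1)=\lfloor 2p/3\rfloor$, where \cite{CS} obtains $\lceil p/2\rceil$.

All the inclusions proved in \cite{CS} are deduced from the quantized conditions with $l\leq3$. The next theorem shows that membership in $S^q_{V,l}$, for a fixed $l$, cannot give the conjectured inclusion for all $q$. (See Section \ref{sec:ex}.)

\begin{theorem}\label{thmC}
Let $l\geq1$, $q\geq4l-3$, and $p\geq q+4l-1$. There exist a smooth projective variety $M$ and a bundle $E\in S^q_{V,l}\Vect(M)$ with $\ch_p(E)\notin S_H^{p-q}H^{2p}$.
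\end{theorem}

Taking $l=1$, we see that for each $q\geq 1$ the range $p<q+3$ is exactly the range in which the conjectured inclusion holds for $S^q_{V,1}$. The basic example is a bundle of rank $4$ on a sixfold.

We neither prove nor disprove Conjecture \ref{conj} itself. It remains open for $q\geq1$ and $p\geq q+3$. Theorem \ref{rigid} requires the metric on $L$ to vary, and our examples are only shown to satisfy the quantized conditions.

The spectral gap and the expansion of $\Pi$ for nonholomorphic bundles are treated by Ma and Marinescu \cite{MM02,MM} and by Dai, Liu and Ma \cite{DLM}. The closest work we know of after \cite{CS} is that of Puchol and Zhu \cite{PZ}. They compute pointwise the first two nonzero coefficients of $P_{2j}\Pi P_{2j}$, and the third when the first two vanish. The idea of varying $h$ to produce new constraints on $A$ is due to Charbonneau and Stern, who used it to show that the coefficients of $F_A^{0,2}$ are nilpotent when $A$ is $IS^1_{V,3}$-compatible and $m>3$. The term which rules out nilpotent coefficients lies much deeper in the expansion. We reach it by replacing the heat kernel with a formal version of Tian's peak sections \cite{Ti}, and then passing to complex potentials for which the relevant part of the expansion has a closed form. The proof of Theorem \ref{thmB} uses universal Chern forms in the manner of Karoubi \cite{Ka} and Quillen \cite{Qu}. The examples are modelled on the structure equations of Godbillon and Vey \cite{GV}.

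\section{Approximating the Kernel}\label{sec:formal}
\subsection{Formal Solutions}
Choose holomorphic coordinates $z$, a smooth frame of $E$, and a holomorphic frame $e_L$ of $L$ with $|e_L|^2=e^{-\varphi}$. Let $r$ be the rank of $E$. Write $g_{a\bar b}=\p_a\p_{\bar b}\varphi$ and $\nabla_a=\p_a+A_a$, and let $\iota_{\bar b}$ be contraction with $\p/\p\bar z^b$. The forms $d\bar z^b$ are parallel in holomorphic directions, so in these frames $D_{A(k)}=\sqrt2\,\cD$, with
\begin{equation}\label{local}
\cD=\db_A-\delta+k\,\iota_X,\qquad \delta:=g^{a\bar b}\iota_{\bar b}\nabla_a,\qquad X:=g^{a\bar b}\varphi_a\frac{\p}{\p\bar z^b}.
\end{equation}
Here $\nabla_a$ acts on the coefficients of a form, and subscripts on $\varphi$ denote derivatives.

We now regard $z$ and $\bar z$ as independent formal variables, and drop all reality conditions. A \emph{formal connection} is any collection of $r\times r$ matrices $A_a,A_{\bar a}$ over $\IC[[z,\bar z]]$. A \emph{formal potential} is a series
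\[\varphi=\sum_{|I|,|J|\geq1}\varphi_{IJ}z^I\bar z^J,\qquad \varphi_{IJ}\in\IC,\quad \det g_{a\bar b}(0)\neq0.\]
For such data, (\ref{local}) defines an operator on $\cS((k^{-1}))$, where
\[\cS:=\IC[[z,\bar z]]\otimes\Lambda(d\bar z^1,\dots,d\bar z^m)\otimes\IC^r.\]
For $u\in\cS$ let $\rho u:=(P_0u)(z,0)$, and set $\cS_+:=\ker\rho$. Note that $\cS_+$ contains all forms of positive degree.

The expression
\[g^{a\bar b}\p_aX^{\bar c}=g^{a\bar b}g^{d\bar c}(\varphi_{ad}-\varphi_{ad\bar n}X^{\bar n})\]
is symmetric in $b$ and $c$, so $\delta$ anticommutes with $\iota_X$. Hence
\begin{equation}\label{square}
\cD^2=k\cL+H,\qquad \cL:=\db_A\iota_X+\iota_X\db_A,\qquad H:=F_A^{0,2}\wedge{}-(\db_A\delta+\delta\db_A)+\delta^2.
\end{equation}
The operator $\cL$ is the sum of $A(X)$ and the Lie derivative along $X$ in the $\bar z$ variables, and $X=\bar z^b\p_{\bar b}+O(\bar z^2)$. Therefore $\cL$ multiplies $z^I\bar z^Jd\bar z^K$ by $|J|+|K|$, modulo terms of higher order in $\bar z$. It follows that $\cL$ maps $\cS$ into $\cS_+$ and is invertible on $\cS_+$. We denote this inverse by $\cL^{-1}$. It preserves form degree.

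\begin{lemma}\label{formal}
For each $e\in\IC^r$ there is a unique even form $u=\sum_{n\geq0}k^{-n}u_n\in\cS[[k^{-1}]]$ with $\cD u=0$ and $\rho u=e$. Each Taylor coefficient of each $u_n$ is a polynomial in $(\det g_{a\bar b}(0))^{-1}$ and finitely many Taylor coefficients of $A$ and $\varphi$.
\end{lemma}
\begin{proof}
The equations $\cD^2u=0$ and $\rho u=e$ force
\begin{equation}\label{recur}
u_0=e-\cL^{-1}(\cL e),\qquad u_{n+1}=-\cL^{-1}(1-\rho)Hu_n.
\end{equation}
This gives uniqueness and the polynomial dependence. For existence, define $u$ by (\ref{recur}) and set $v=\cD u$. Then $\cD v=\rho Hu$ is fixed by $\rho$, so $\cD v=\rho\cD v=-\rho\delta v$. Applying $\cD$ to this $0$-form gives
\[(k\cL+H)v=-\db_A\rho\delta v.\]
If $v\neq0$, the coefficient of the highest power of $k$ in $v$ is therefore annihilated by $\cL$. This is impossible, because odd forms lie in $\cS_+$.
\end{proof}

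We call $u$ the \emph{formal solution} for $(A,\varphi,e)$. As in \cite{CS}, up to sign, we assign to the monomial $k^{-n}z^I\bar z^Jd\bar z^K$ the \emph{weight} $2n+|I|+|J|$. The operator $\cD$ lowers weights by at most $1$.

\subsection{Peak Sections}
Return to a connection and a polarization on $M$, and fix a chart with frames as above. For a point $y$ of the chart, translate the coordinates so that $y$ is the origin. The Taylor series of $A$ at $y$ is a formal connection. The Taylor series of $-\log|e_L|^2$, with its purely holomorphic and purely antiholomorphic terms deleted, is a formal potential. Fix $e\in\IC^r$, and let $u_y$ be the corresponding formal solution.

We use the following spectral gap (\cite{MM02}, \cite[Section 2]{CS}): for some $c>0$ and all large $k$,
\begin{equation}\label{gap}
\operatorname{Spec}D_{A(k)}^2\subset\{0\}\cup[ck,\infty).
\end{equation}

\begin{proposition}\label{peak}
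If $A$ is $S^q_{V,l,L,h}$-compatible, then for every $y$ and $e$, the series $P_{2q+2}u_y$ has no terms of weight less than $2q+2+l$.
\end{proposition}
\begin{proof}
Write $P=P_{2q+2}$, and suppose that $Pu_y$ has a nonzero term of weight $w$ at some point. By Lemma \ref{formal}, the same is true for all $y$ in a small ball $U$. It suffices to prove that $\Tr P\Pi\geq c'k^{m-w}$ for some $c'>0$ and all large $k$.

For $y\in U$, multiply $e_L$ by the exponential of a holomorphic polynomial to obtain a frame $e_y$ such that $\phi_y=-\log|e_y|^2$ has no purely holomorphic or antiholomorphic Taylor terms of degree $\leq w+2$ at $y$. In coordinates $z$ centered at $y$, we have $\phi_y\geq c_1|z|^2$ on a ball, with $c_1>0$ and the radius independent of $y$. Let $\chi$ be a cutoff function supported in this ball and equal to $1$ near $0$. Let $\hat u_y$ be the finite sum of the terms of $u_y$ of weight $\leq w$, and set
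\[\sigma_y:=\chi\,\hat u_y\otimes e_y^k.\]

The formal series $\cD\hat u_y=-\cD(u_y-\hat u_y)$ has only terms of weight $\geq w$. The pure terms remaining in $\phi_y$ change $kX$ by $O(k|z|^{w+2})$, which also has weight $\geq w$. Thus, in the frame $e_y^k$, the section $D_{A(k)}\sigma_y$ is a finite sum $\sum_{j\geq-1}k^{-j}r_j$, with $r_j$ independent of $k$ and $r_j=O(|z|^{\max(0,w-2j)})$. Integrating against $e^{-k\phi_y}$ gives $\|D_{A(k)}\sigma_y\|^2=O(k^{-m-w})$. By (\ref{gap}),
\[\|\sigma_y-\Pi\sigma_y\|^2=O(k^{-m-w-1}).\]
On the other hand, let $w'\leq w$ be the lowest weight occurring in $Pu_y$. Then $k^{w'/2}P\hat u_y(k^{-1/2}z)$ converges to a nonzero polynomial, so $k^{m+w'}\|P\sigma_y\|^2$ has a positive limit. These two estimates and Fatou's lemma give
\begin{equation}\label{fatou}
\liminf_{k\to\infty}\;k^{m+w}\int_U\|P\Pi\sigma_y\|^2dy>0.
\end{equation}

Define $T\psi=\int_U\psi(y)\sigma_y\,dy$ for $\psi\in L^2(U)$. We have $|\sigma_y(x)|\leq Ce^{-c_1k|x-y|^2/2}$ uniformly, so Schur's test gives the operator norm bound $\|T\|=O(k^{-m})$. In terms of the Hilbert--Schmidt norm,
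\[\int_U\|P\Pi\sigma_y\|^2dy=\|P\Pi T\|_{HS}^2\leq\|T\|^2\|P\Pi\|_{HS}^2\leq C'k^{-2m}\Tr P\Pi.\]
Comparison with (\ref{fatou}) completes the proof.
\end{proof}

\section{Varying the Polarization}\label{sec:var}
In this section we prove Theorem \ref{rigid}. Let $m\geq2q+2$ and $N=N(q)$. Assume that $A$ is $S^q_{V,N,L,h}$-compatible for all $h$ in a dense subset of some nonempty open set of admissible metrics. Fix a point, coordinates centered there, and a unitary frame of $E$. We show that $F_A^{0,2}$ vanishes at this point.

\subsection{Complex Potentials}
Introduce new formal variables $\zeta=(\zeta^1,\dots,\zeta^m)$ and $\xi=(\xi^1,\dots,\xi^m)$, which will play the roles of $z$ and $\bar z$. Given formal maps $z=\gamma(\zeta)$ and $\bar z=\kappa(\xi)$ without constant terms, we may pull back the Taylor series of $A$ to a formal connection $(\gamma,\kappa)^*A$.

\begin{lemma}\label{pull}
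For all $\gamma$ and $\kappa$, invertible or not, and all $e$, the formal solution $u$ for the connection $(\gamma,\kappa)^*A$ and the potential $\sum_a\zeta^a\xi^a$ has the following property:
\begin{equation}\label{vanish}
P_{2q+2}u\text{ has no terms of weight less than }2q+2+N.
\end{equation}
\end{lemma}
\begin{proof}
First keep $A$ fixed and vary the formal potential $\varphi$. By Lemma \ref{formal}, condition (\ref{vanish}) is the vanishing of finitely many rational functions of finitely many $\varphi_{IJ}$. As $h$ ranges over an open set, these coefficients fill an open subset of the real form $\{\varphi_{JI}=\overline{\varphi_{IJ}}\}$. By Proposition \ref{peak} and continuity, the rational functions vanish on such a subset, and hence identically. So (\ref{vanish}) holds for $A$ and every formal potential.

If $\gamma$ and $\kappa$ are invertible, apply this to $\varphi=\sum_a(\gamma^{-1})^a(z)\,(\kappa^{-1})^a(\bar z)$. The operator (\ref{local}), the normalization $\rho u=e$, and condition (\ref{vanish}) are invariant under separate changes of the variables $z$ and $\bar z$. This proves the lemma for invertible maps. The coefficients of $u$ are polynomials in those of $\gamma$ and $\kappa$, so the general case follows by continuity.
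\end{proof}

We use this freedom to isolate a single coefficient of the curvature. For the rest of the section, restrict that coefficient and the $(1,0)$ part of the connection to $\bar z=0$:
\[f(z):=F_A(\p_{\bar1},\p_{\bar2})(z,0),\qquad \nabla_v:=v^a\bigl(\p_a+A_a(z,0)\bigr)\quad\text{for }v\in\IC^m.\]
Let $\nabla^\gamma_i$ be the covariant derivative along $\p/\p\zeta^i$ for the pullback of $\nabla$ by $\gamma$. We also write $f$ for $f\circ\gamma$. In the products below, each operator acts on everything to its right. Define operators on the coefficients of forms by
\[R_j:=\Bigl(2j+\sum_i\xi^i\frac{\p}{\p\xi^i}-\frac1k\sum_i\frac{\p}{\p\xi^i}\nabla_i^\gamma\Bigr)^{-1},\qquad j\geq1,\]
the inverse being expanded in powers of $k^{-1}$.

\begin{lemma}\label{model}
Let $\kappa_1,\kappa_2\in\IC[[\xi]]$ have no constant term, and set $\Omega=d\kappa_1\wedge d\kappa_2$. Then for every $\gamma$ and $e$,
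\[V:=f\Omega\,R_q\,f\Omega\,R_{q-1}\cdots R_1\,f\Omega\,e\]
has no terms of weight less than $N$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{pull} with $\kappa=(\epsilon\kappa_1,\epsilon\kappa_2,0,\dots,0)$. The coefficients of $u$ are polynomials in $\epsilon$. The covariant derivatives of the pulled back connection are $\nabla_i^\gamma+O(\epsilon)$ and $\p/\p\xi^i+O(\epsilon)$, and its $(0,2)$ curvature is $\epsilon^2f\Omega+O(\epsilon^3)$.

This curvature is the only term of $H$ which raises form degree. Hence (\ref{recur}) gives $P_{2j}u=\epsilon^{2j}U_j+O(\epsilon^{2j+1})$ for some $U_j$. At $\epsilon=0$ the formal solution is the constant $e$, so $U_0=e$. For $j\geq1$, the coefficient of $\epsilon^{2j}$ in $P_{2j}\cD^2u=0$ is, by (\ref{square}),
\[kR_j^{-1}U_j+f\Omega\,U_{j-1}=0.\]
Thus $V=(-k)^{q+1}R_{q+1}^{-1}U_{q+1}$. Since $R_{q+1}^{-1}$ does not lower weights, the claim follows from (\ref{vanish}).
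\end{proof}

\subsection{A Residue Computation}
We now choose $\gamma$, $\kappa_1$ and $\kappa_2$. For vectors $v_i,v_i'\in\IC^m$, $1\leq i\leq q$, set
\begin{equation}\label{curve}
\gamma(\zeta)=\sum_{i=1}^q\bigl(\zeta^iv_i+\tfrac12(\zeta^i)^2v_i'\bigr).
\end{equation}
Nothing depends on $\zeta^i$ for $i>q$, so the corresponding $\nabla_i^\gamma$ may be omitted from $R_j$. Let $\mathfrak S_n$ denote the symmetric group.

\begin{proposition}\label{residue}
At $\zeta=0$,
\[\sum_{\sigma\in\mathfrak S_q}f\,(\nabla^\gamma_{\sigma(q)})^3f\cdots(\nabla^\gamma_{\sigma(1)})^3f\,e=0.\]
\end{proposition}
\begin{proof}
Since $m\geq2q+2$, we may set $s_i=\xi^i$ and $t_i=\xi^{q+1+i}$ for $1\leq i\leq q+1$. Put $t=t_{q+1}$. For $a,b\in\IZ_{\geq0}^q$, take
\[\kappa_1=s_{q+1}+\sum_{i=1}^q\tfrac14s_i^4t^{a_i},\qquad\kappa_2=t+\sum_{i=1}^qt_it^{b_i}.\]
Write $a_{q+1}=b_{q+1}=0$, $\mu_{q+1}=1$, and $\mu_i=s_i^3$ for $i\leq q$. Setting $t_1=\dots=t_q=0$ in the coefficients of a form commutes with each $R_j$. After doing so,
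\[d\kappa_2=\sum_{i=1}^{q+1}t^{b_i}dt_i,\qquad d\kappa_1\equiv\sum_{i=1}^{q+1}\mu_it^{a_i}ds_i\mod dt.\]
The $q+1$ factors $d\kappa_2$ in $V$ use up all the $dt_i$, so the $dt$ component of $d\kappa_1$ does not contribute.

For $S\subset\{1,\dots,q+1\}$ write $a_S=\sum_{i\in S}a_i$, and similarly for $b$. For $\sigma,\tau\in\mathfrak S_{q+1}$, set
\[c_j=c_j(\sigma,\tau):=2j+a_{\sigma\{1,\dots,j\}}+b_{\tau\{1,\dots,j\}}.\]
On a multiple of $t^n$ with no other dependence on $t$, the operator $R_j$ acts as $R(2j+n)$, where
\[R(c):=\Bigl(c+\sum_{i=1}^qs_i\frac{\p}{\p s_i}-\frac1k\sum_{i=1}^q\frac{\p}{\p s_i}\nabla_i^\gamma\Bigr)^{-1}.\]
Hence the coefficient of $ds_1\wedge\cdots\wedge ds_{q+1}\wedge dt_1\wedge\cdots\wedge dt_{q+1}$ in $V$, evaluated at $s=0$ and $\zeta=0$, is $\pm k^{-3q}t^{|a|+|b|}G(a,b)$, with
\begin{equation}\label{G}
G(a,b):=k^{3q}\sum_{\sigma,\tau\in\mathfrak S_{q+1}}\sgn(\sigma\tau)\,\mu_{\sigma(q+1)}f\,R(c_q)\,\mu_{\sigma(q)}f\cdots R(c_1)\,\mu_{\sigma(1)}f\,e\,\Big|_{s=0,\,\zeta=0}.
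\end{equation}
This is independent of $k$, because exactly $3q$ derivatives in $s$ must be taken. By Lemma \ref{model}, $G(a,b)=0$ whenever $|a|+|b|<N-6q$.

We claim that $G$ vanishes identically as a rational function of $(a,b)\in\IC^{2q}$. Each step in the geometric series for $R(c)$ lowers the degree in $s$ by one. So, on polynomials of degree $\leq3q$ in $s$, each term of $R(c)$ depends on $c$ through a product of distinct factors $(c+n)^{-1}$ with $0\leq n\leq3q$. Set
\[\Delta:=\prod_{j=1}^q\ \prod_{|S|=|T|=j}\ \prod_{n=0}^{3q}(2j+a_S+b_T+n),\]
where $S$ and $T$ run over subsets of $\{1,\dots,q+1\}$. Then $\Delta G$ is a polynomial of degree at most
\[d:=(3q+1)\Bigl(\binom{2q+2}{q+1}-2\Bigr)=N-6q-2.\]
It vanishes at all nonnegative integer points with $|a|+|b|\leq d$, and is therefore zero. This proves the claim.

Now choose $a$ so that $1,a_1,\dots,a_q$ are linearly independent over $\IQ$, set $b_i=\eta-2-a_i$ for $i\leq q$, and let $\eta\to0$. A factor $2j+a_S+b_T+n$ of $\Delta$ tends to zero only if $n=0$ and $S=T\subset\{1,\dots,q\}$, and then it equals $j\eta$. Thus each $R(c_j)$ has at most a simple pole at $\eta=0$. All $q$ of them can be singular only if $\sigma=\tau$ and $\sigma(q+1)=q+1$. Moreover, for any vector valued series $g(\zeta)$,
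\[\lim_{c\to0}cR(c)\,s_i^3g=\lim_{c\to0}\frac{6c\,k^{-3}(\nabla_i^\gamma)^3g}{(c+3)(c+2)(c+1)c}=k^{-3}(\nabla_i^\gamma)^3g,\]
which is again independent of $s$. Applying this $q$ times in (\ref{G}), we find that the sum in the proposition equals $q!\lim_{\eta\to0}\eta^qG=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For a vector valued series $g(z)$, Equation (\ref{curve}) gives
\[\nabla_i^\gamma(g\circ\gamma)=(\nabla_{v_i}g)\circ\gamma+\zeta^i(\nabla_{v_i'}g)\circ\gamma.\]
Hence $(\nabla_i^\gamma)^3(g\circ\gamma)\equiv(T(v_i,v_i')g)\circ\gamma$ modulo $\zeta^i$, where
\[T(v,v'):=\nabla_v^3+2\nabla_v\nabla_{v'}+\nabla_{v'}\nabla_v.\]
Multiplication by $\zeta^i$ commutes with $f$ and with $\nabla_j^\gamma$ for $j\neq i$. So Proposition \ref{residue} says that, with $T_i=T(v_i,v_i')$,
\[\sum_{\sigma\in\mathfrak S_q}f\,T_{\sigma(q)}f\cdots T_{\sigma(1)}f\,e=0\quad\text{at }z=0.\]
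This identity is linear in each $T_i$, and the pairs $(v_i,v_i')$ are independent. It therefore holds for all $T_i$ in the span of the operators $T(v,v')$. This span contains
\[T(v,v')-T(v,0)-T(v',v)+T(v',0)=[\nabla_v,\nabla_{v'}].\]
We may thus take every $T_i$ to be multiplication by $F_A(\p_1,\p_2)(z,0)$. Because $A$ is unitary, this matrix equals $-f(0)^*$ at the origin. As $e$ is arbitrary, we obtain
\[f(0)\bigl(f(0)^*f(0)\bigr)^q=0.\]
The Hermitian matrix $f(0)^*f(0)$ is then nilpotent, so $f(0)=0$. The point and the coordinates were arbitrary, and we conclude that $F_A^{0,2}\equiv0$.
\end{proof}

\section{Chern Forms}\label{sec:chern}
In this section we prove Theorem \ref{thmB}. We use only the equation $(F_A^{0,2})^{q+1}=0$ and the Bianchi identity, which we encode in a universal complex.

Let $\cW$ be the graded associative algebra with generators $x$ and $K$ of degree $2$ and $y$ of degree $3$, and relations
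\[x^{q+1}=0,\qquad\sum_{i=0}^qx^iyx^{q-i}=0.\]
The odd derivation
\[dx=y,\qquad dK=-y,\qquad dy=Kx-xK\]
preserves the relations and satisfies $d^2=[x+K,\,\cdot\,]$. Hence the quotient $\cC$ of $\cW$ by the span of the graded commutators is a complex. Call the number of letters $y$ and $K$ in a word its \emph{length}, and let $\cC_a$ be the span of the words of length $a$. Then $\cC_{\geq a}=\oplus_{b\geq a}\cC_b$ is a subcomplex.

Let $d'$ be the odd derivation with $d'y=Kx-xK$ and $d'x=d'K=0$. It preserves the relations and the length, and $(d')^2=0$.

\begin{lemma}\label{HH}
If $p>a+q(\lfloor a/2\rfloor+1)$, then $H^{2p}(\cC_a,d')=0$.
\end{lemma}
\begin{proof}
Let $R=\IC[x]/(x^{q+1})$. Since $\cC_0=R$, the case $a=0$ is clear. Let $a\geq1$. Write $R^e=R\otimes R=\IC[x_1,x_2]/(x_1^{q+1},x_2^{q+1})$. The bimodule $R$ has the standard periodic resolution (see \cite[Section 9.1]{We})
\begin{equation}\label{periodic}
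\cdots\xrightarrow{\ u\ }R^e\xrightarrow{\ v\ }R^e\xrightarrow{\ u\ }R^e\longrightarrow R\longrightarrow0,\qquad u=x_2-x_1,\quad v=\sum_{i=0}^qx_1^ix_2^{q-i}.
\end{equation}
Give $x$ and $y$ \emph{order} $1$, and $K$ order $0$. The generator of the $2i$th term of (\ref{periodic}) has order $i(q+1)$. So the Hochschild homology group $HH_{2i}(R)=\operatorname{Tor}_{2i}^{R^e}(R,R)$ is concentrated in orders at most $i(q+1)+q$.

The algebra $\cW$ is the tensor algebra over $R$ of the bimodule $B=RyR\oplus RKR$, where $RyR\cong R^e/(v)$ and $RKR\cong R^e$. By (\ref{periodic}),
\[0\longrightarrow RyR\xrightarrow{\ d'\ }RKR\longrightarrow R\longrightarrow0\]
is exact. It splits as a sequence of left modules, and also as a sequence of right modules. Hence $(B^{\otimes_Ra},d')$, graded by the number $n$ of letters $y$, is a resolution of $R$ with terms in degrees $0\leq n\leq a$. For $n<a$, each summand of the $n$th term contains a factor $RKR$. It is thus the tensor product over $\IC$ of a projective left module and a projective right module, and so is a projective bimodule. By dimension shifting, the homology of $B^{\otimes_Ra}\otimes_{R^e}R$ is $HH_n(R)$ for every $0\leq n\leq a$, including $n=a$. These identifications preserve order.

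The complex $(\cC_a,d')$ is the complex of coinvariants of $B^{\otimes_Ra}\otimes_{R^e}R$ under signed cyclic permutation of the $a$ factors. It is therefore a direct summand of that complex. A word of even degree has an even number $2i\leq a$ of letters $y$. If its order is $w$, its degree is
\[2(w-2i)+6i+2(a-2i)=2(w-i+a).\]
A nonzero homogeneous class of degree $2p$ thus satisfies $p=w-i+a\leq a+q(i+1)$, for some $i\leq\lfloor a/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $\nu=\nu(p,q)$. For $a=2n$ the hypothesis of Lemma \ref{HH} reads $p+1\geq(n+1)(q+2)$, and for $a=2n+1$ it reads $p\geq(n+1)(q+2)$. Exactly $\nu$ nonnegative integers $a$ satisfy it, and by monotonicity they are $0,\dots,\nu-1$.

Filter $\cC/\cC_{\geq\nu}$ by the number of letters in a word, counting $y$ twice. This filtration is finite in each degree. The operator $d'$ preserves the count, and $d-d'$ raises it by one. Lemma \ref{HH} therefore gives $H^{2p}(\cC/\cC_{\geq\nu},d)=0$. Since $(x+K)^p$ is closed,
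\begin{equation}\label{universal}
(x+K)^p\in\cC_{\geq\nu}+d\cC.
\end{equation}

Let $A$ be a connection with $(F_A^{0,2})^{q+1}=0$. The assignments
\[x\mapsto F_A^{0,2},\qquad y\mapsto d_AF_A^{0,2},\qquad K\mapsto F_A^{1,1}+F_A^{2,0}\]
define a homomorphism $\cW\to\Omega^*(M,\End E)$ intertwining $d$ and $d_A$. Composing with the trace gives a chain map $\cC\to\Omega^*(M)$. The Bianchi identity gives $\db_AF_A^{0,2}=0$, so the images of $y$ and $K$ both have holomorphic degree at least one. By (\ref{universal}), $\tr F_A^p$ is cohomologous to a closed form of holomorphic degree at least $\nu$. Hence $\ch_p(E)\in S_H^\nu H^{2p}$. The class is real, so it also lies in $\bar S_H^\nu H^{2p}$.
\end{proof}

\section{Examples}\label{sec:ex}
In this section we prove Theorem \ref{thmC}. Every $\db$-operator on a Hermitian bundle, integrable or not, is the $(0,1)$ part of a unitary connection. It therefore suffices to construct $\db$-operators.

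\subsection{A Line Bundle on a Threefold}
Let $Y=(\IC/\IZ[i])^2$, with coordinates $w_1,w_2$, and let
\[\eta:=[d\operatorname{Re}w_1\wedge d\operatorname{Re}w_2]\in H^2(Y,\IZ).\]
Then $\eta^{0,2}\neq0$. Composing $Y\to\IR^2/\IZ^2$ with a map of degree one to $S^2$ gives a smooth map $g\colon Y\to S^2$ which pulls the generator back to $\eta$. Set $M_1=Y\times\IP^1$.

\begin{lemma}\label{GV}
There are a smooth line bundle $G$ on $M_1$ with a $\db$-operator, and forms $\alpha\in\Omega^{0,1}(G^2)$ and $\beta\in\Omega^{0,1}(G^{-2})$, such that $c_1(G)^2$ has nonzero $(1,3)$ component and, with $\gamma:=\db\beta$,
\begin{equation}\label{GVeq}
F_G^{0,2}=-\alpha\wedge\beta,\qquad\db\alpha=0,\qquad\alpha\wedge\gamma=0,\qquad\gamma\wedge\gamma=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi\colon Z=\IP(\cO(1)\oplus\cO(-1))\to\IP^1$ be the second Hirzebruch surface. Let $\Phi$ be a fiber and $\Sigma$ the section with $\Sigma^2=-2$. The relative canonical bundle is $K_\pi=\cO(-2\Sigma-2\Phi)$. Set $G_0=\cO(2\Sigma+\Phi)$. Then $c_1(G_0)^2=-4$, and $K_\pi\otimes G_0^2=\cO(2\Sigma)$. Let $\alpha_0$ be a holomorphic section of the last bundle with divisor $2\Sigma$. It gives an exact sequence
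\[0\longrightarrow G_0^{-2}\xrightarrow{\ \alpha_0\ }K_\pi\longrightarrow K_\pi|_{2\Sigma}\longrightarrow0.\]
The last sheaf is an extension of line bundles of degrees $2$ and $4$ on $\Sigma\cong\IP^1$, so its $H^1$ vanishes. Hence
\begin{equation}\label{onto}
\alpha_0\colon H^1(Z,G_0^{-2})\longrightarrow H^1(Z,K_\pi)\quad\text{is surjective.}
\end{equation}

We work modulo the differential ideal $\mathcal I\subset\Omega^*(Z)$ generated by $\pi^*\Omega^{1,0}(\IP^1)$. The quotient is
\[\Omega^*(Z)/\mathcal I=\Omega^{0,*}(Z)\oplus\Omega^{0,*}(Z,K_\pi).\]
The second summand has square zero, and $d$ acts on it as the Dolbeault operator. The curvature of a Chern connection on $G_0$ gives a $\db$-closed element of $\Omega^{0,1}(Z,K_\pi)$. By (\ref{onto}), this element equals $-\alpha_0\wedge\beta_0+d\theta$, for a $\db$-closed $\beta_0\in\Omega^{0,1}(Z,G_0^{-2})$ and a $(1,0)$-form $\theta$. Subtracting $\theta$ from the Chern connection gives a connection $\nabla$, with the same $(0,1)$ part, whose curvature is $-\alpha_0\wedge\beta_0$ modulo $\mathcal I$. Moreover $\nabla\alpha_0=0$ modulo $\mathcal I$, and both $\alpha_0$ and $\nabla\beta_0$ lie in the second summand, twisted by powers of $G_0$. So the analogues of the four equations (\ref{GVeq}) hold modulo $\mathcal I$.

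Since $\cO(1)\oplus\cO(-1)$ is smoothly trivial, $Z$ is diffeomorphic to $S^2\times\IP^1$ over $\IP^1$. Let $\psi=g\times\mathrm{id}\colon M_1\to Z$. The map $\pi\circ\psi$ is holomorphic. Therefore pullback by $\psi$, followed by projection to $(0,\ast)$-forms, is a homomorphism of differential algebras $(\Omega^*(Z),d)\to(\Omega^{0,*}(M_1),\db)$ which annihilates $\mathcal I$. Let $G=\psi^*G_0$, with the $(0,1)$ part of $\psi^*\nabla$, and let $\alpha$ and $\beta$ be the images of $\alpha_0$ and $\beta_0$. Then (\ref{GVeq}) holds. Finally, $c_1(G)^2=\pm4\,\eta\cup c_1(\cO_{\IP^1}(1))$, whose $(1,3)$ component is nonzero.
\end{proof}

\subsection{A Bundle of Rank Four}
\begin{proposition}\label{rank4}
On $M_0=M_1\times M_1$ there is a bundle $E_0$ of rank $4$ with a connection $A$ such that $(F_A^{0,2})^2=0$ and $\ch_4(E_0)$ has nonzero $(2,6)$ component.
\end{proposition}
\begin{proof}
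We use subscripts $1$ and $2$ for the pullbacks of the data of Lemma \ref{GV} from the two factors, and we omit wedge signs. Let
\[E_0=(G_1\oplus G_1^{-1})\otimes(G_2\oplus G_2^{-1}).\]
Then $\ch(E_0)=(2+c_1(G_1)^2)(2+c_1(G_2)^2)$. By the K\"unneth formula, $\ch_4(E_0)=c_1(G_1)^2c_1(G_2)^2$ has nonzero $(2,6)$ component.

Set
\[\me=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\mf=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\mh=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\]
The $\db$-operator induced on $E_0$ has square $-\alpha_1\beta_1\,\mh\otimes1-\alpha_2\beta_2\,1\otimes\mh$. Define
\[\db_A:=\db+\alpha_1\,\me\otimes(1+\mh)+\beta_1\,\mf\otimes1+\alpha_2\,(2+\mh)\otimes\me+\beta_2\,\mh\otimes\mf.\]
Using $\mh\me=\me=-\me\mh$, $\mf\mh=\mf=-\mh\mf$, and $[\me,\mf]=\mh$, we find $F_A^{0,2}=F'+F''$, with
\begin{align*}
F'&=(\alpha_1\beta_1+2\alpha_2\beta_2)\,\mh\otimes\mh+2\bigl(\alpha_1\alpha_2\,\me\otimes\me+\beta_1\beta_2\,\mf\otimes\mf-\alpha_1\beta_2\,\me\otimes\mf+\beta_1\alpha_2\,\mf\otimes\me\bigr),\\
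F''&=\gamma_1\,\mf\otimes1+\gamma_2\,\mh\otimes\mf.
\end{align*}
In $(F')^2$ only the products containing all four $1$-forms survive. Since $\me\mf+\mf\me=1$,
\[(F')^2=\alpha_1\beta_1\alpha_2\beta_2\bigl(4-4(\me\mf+\mf\me)\otimes(\me\mf+\mf\me)\bigr)=0.\]
The matrices $\mf\otimes1$ and $\mh\otimes\mf$ anticommute and have square zero, so $(F'')^2=0$. Finally, the matrix multiplying $\gamma_i$ anticommutes with the matrix of every term of $F'$ which does not contain $\alpha_i$. Since $\alpha_i\gamma_i=0$, this gives $F'F''+F''F'=0$. Hence $(F_A^{0,2})^2=0$.
\end{proof}

\subsection{Products}
\begin{proof}[Proof of Theorem \ref{thmC}]
Set $n=2l-1$, $t=q+1-2n$, and $s=p-q-1-2n$. The hypotheses say that $t\geq0$ and $s\geq0$. Let $Q$ be a line bundle on $Y$ with $c_1(Q)=\eta$, with any unitary connection, and give $\cO_{\IP^s}(1)$ a Chern connection. Take
\[M=M_0^n\times Y^t\times\IP^s,\qquad E=E_0^{\boxtimes n}\boxtimes Q^{\boxtimes t}\boxtimes\cO(1),\]
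with the product connection and a product polarization.

Since $4n+t+s=p$, one K\"unneth component of $\ch_p(E)$ is
\[\ch_4(E_0)^{\boxtimes n}\boxtimes\eta^{\boxtimes t}\boxtimes c_1(\cO(1))^s/s!.\]
It has a nonzero component of type $(2n+s,\,6n+2t+s)=(p-q-1,\,p+q+1)$. Thus $\ch_p(E)\notin S_H^{p-q}H^{2p}$.

It remains to check compatibility. The operator $D_{A(k)}^2$ is the sum of the corresponding operators on the factors, so $\Pi$ is the tensor product of their projections $\Pi_i$. For $k$ large,
\[\Tr P_{2q+2}\Pi=\sum_{\sum j_i=q+1}\ \prod_i\Tr P_{2j_i}\Pi_i.\]
In a nonzero term we have $j_i=0$ on $\IP^s$, $j_i\leq1$ on each copy of $Y$, and $j_i\leq3$ on each copy of $M_0$. The indices on the $n$ copies of $M_0$ therefore sum to at least $q+1-t=2n$. If $c$ of them are at least $2$, then $n+2c\geq2n$, so $c\geq l$. By (\ref{trace}), a factor of dimension $m_i$ contributes $O(k^{m_i-2j_i})$. By Proposition \ref{rank4}, each of these $c$ factors contributes $O(k^{m_i-2j_i-1})$. Hence $\Tr P_{2q+2}\Pi=O(k^{m-2q-2-l})$, and $E\in S^q_{V,l}\Vect(M)$.
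\end{proof}

\end{document}
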